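# Similarity laws and intermittency in exact solutions for homogeneous shear flow

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Simulations and experiments indicate that, where a mean shear dominates, the refined Kolmogorov similarity gives way to a law in which the dissipation scales as the square of the velocity increment. We test both laws on exact solutions. In every shear-periodic box, and at every sufficiently large Reynolds number, we construct a smooth time-periodic solution of the unforced Navier–Stokes equations with shear parameter $S^*\asymp Re^{1/3}$. We determine its streamwise structure functions of all orders up to constant factors. With the one-dimensional surrogate of the dissipation, the quadratic law holds at all orders and separations, and no other law of this type does. With the true dissipation every such law fails: the flatness of the increments grows like $S^*$, while the dissipation never exceeds three times its mean.

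## 2. Introduction

Refined similarity relates the longitudinal increment $\delta V$ at separation $r$ to the dissipation $\epsilon_r$ averaged on the same scale:

$$\langle|\delta V|^p\rangle\propto\frac{\langle\epsilon_r^{p/\gamma}\rangle}{\langle\epsilon\rangle^{p/\gamma}}\,\langle|\delta V|^\gamma\rangle^{p/\gamma}.\tag{1}$$

The case $\gamma=3$ is the extended form of Kolmogorov's hypothesis (RKSH) [1,2]. Benzi et al. [3] proposed $\gamma=2$ near a wall. Gualtieri, Casciola, Benzi, Amati and Piva [4] found this quadratic law in a simulation of statistically stationary homogeneous shear flow. They concluded that it emerges when the shear parameter $S^*$ is large, and that it predicts the flatness of the increments from the dissipation field alone.

Later work added hot-wire tests with a surrogate dissipation [5], evidence that both regimes coexist [6], and an exact scale-by-scale budget [7]. An interpolating law was proposed in [8]. The budget concerns mean values, and the support for (1) at higher orders is empirical. Rigorous results on increments and dissipation are surveyed in [9]. It is also known numerically that the surrogate and the true dissipation can give different similarity statistics [10].

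The stationary state itself is known from simulation [11,12]. Invariant solutions have been computed for a large-eddy model of this flow [13], and pipe-flow waves have been validated by computer at particular Reynolds numbers [14]. We know of no published proof that the shear-periodic box supports motion that does not decay.

Here we construct such motion, with $S^*$ arbitrarily large, and decide (1) on it for every $\gamma$. For the surrogate, the contrast between the two laws reported in [4] becomes a theorem. For the true dissipation, we obtain a counterexample to the statement that large $S^*$ suffices for the quadratic law.

The construction combines several known ideas. It is a self-sustaining process in the sense of [15,16]. Its waves are two-dimensional Orr bursts, like those seen in long boxes in [12]. They drive streaks by a mechanism of Craik's type [17], and they recur as echoes on a weak vorticity defect [18]. The modified vorticity of section 4.3 is suggested by long-wave theory [19], and the time-dependent analytic weights are adapted from [20,21].

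Section 3 states the result. Section 4 solves the leading-order equations of the regeneration cycle, and section 5 turns that cycle into an exact solution. Sections 6 and 7 treat the increments and the dissipation. Section 8 discusses the scope of the result.

## 3. Homogeneous shear flow

The fluctuation $\mathbf V$ about the mean flow $Sy\,\mathbf e_1$ obeys

$$\partial_t\mathbf V+Sy\,\partial_x\mathbf V+SV_2\mathbf e_1+\mathbf V\cdot\nabla\mathbf V=-\nabla\varpi+\nu\nabla^2\mathbf V,\qquad\nabla\cdot\mathbf V=0.\tag{2}$$

It has periods $L_x$ and $L_z$, and $\mathbf V(x+SL_yt,y+L_y,z,t)=\mathbf V(x,y,z,t)$. For a time-periodic solution, brackets denote the average over the box and one period. Choosing the origin of space and time at random gives a stationary homogeneous ensemble with these averages.

We set $\delta V=V_1(\mathbf x+r\mathbf e_1)-V_1(\mathbf x)$ and

$$\epsilon=\tfrac\nu2|\nabla\mathbf V+\nabla\mathbf V^T|^2,\quad\tilde\epsilon=15\nu(\partial_xV_1)^2,\quad S^*=\frac{S\langle|\mathbf V|^2\rangle}{\langle\epsilon\rangle},\quad Re=\frac{SL_y^2}{\nu}.$$

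A subscript $r$ denotes the instantaneous average over a streamwise segment or a cube of side $r$.

**Theorem.** *Fix the box, $S>0$ and $0<\theta<1$. For every sufficiently large $Re$, equation (2) has a smooth time-periodic solution with $S^*\asymp Re^{1/3}$ such that, for all $p>0$ and $0<r\le L_x/2$:*

*(a)* $\ \langle|\delta V|^p\rangle\asymp(Sr/S^*)^p\,(S^*)^{-\min(p/2,1)}$;

*(b)* $\ \langle\tilde\epsilon_r^{\,p/2}\rangle\asymp\langle\tilde\epsilon\rangle^{p/2}\,(S^*)^{\max(p/2-1,0)}$;

*(c)* $\ |\epsilon/\langle\epsilon\rangle-2\sin^2k_zz|\le\theta$ *at every point and time, for some $k_z$.*

*The constants in $\asymp$ depend only on the shape of the box, $\theta$ and $p$.*

We seek a solution on the cell $(L_x,L_y/n_2,L_z/n_3)$. In units where $S=1$ and the cell height is $2\pi$, write the cell as $(2\pi/\alpha,2\pi,2\pi/b)$ and the viscosity as $\alpha\mu^3$. Then

$$\alpha=\frac{L_y}{n_2L_x},\qquad b=\frac{n_3L_y}{n_2L_z},\qquad\mu^3=\frac{4\pi^2n_2^3L_x}{L_y\,Re}.$$

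For large $Re$, the integers $n_2,n_3$ can be chosen to put $b$ and $\mu$ in prescribed intervals $[b_0,2b_0]$ and $[\mu_0,2\mu_0]$, with $\alpha\asymp Re^{-1/3}$. All estimates below are uniform on such intervals. It therefore suffices to treat small fixed $b,\mu$ and all small $\alpha$.

Take $\alpha x$ and $\alpha t$ as the new $x$ and $t$, and write

$$\mathbf V=(U_1,\alpha U_2,0)+\sqrt\alpha\,(u,\alpha v,\alpha w),\qquad\alpha^2\partial_xU_2-\partial_yU_1=\alpha\Omega.$$

Here $\mathbf U$ is independent of $z$ and has zero mean, and $\mathbf u=(u,v,w)$ has zero spanwise average. An overbar denotes that average. With $\Delta=\alpha^2\partial_x^2+\partial_y^2+\partial_z^2$ and $D=\partial_t+y\partial_x-\mu^3\Delta$, equation (2) becomes

$$D\mathbf u+v\mathbf e_1+(\alpha^2\varpi_x,\varpi_y,\varpi_z)=\mathbf f,\qquad\nabla\cdot\mathbf u=0,\qquad D\Omega=\mathcal Q-\nabla\cdot(\mathbf U\Omega),\tag{3}$$

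where

$$\mathbf f=-\mathbf U\cdot\nabla\mathbf u-\mathbf u\cdot\nabla\mathbf U-\sqrt\alpha\,(\mathbf u\cdot\nabla\mathbf u-\overline{\mathbf u\cdot\nabla\mathbf u}),$$

$$\mathcal Q=\partial_x\partial_y(\overline{u^2}-\alpha^2\overline{v^2})+(\partial_y^2-\alpha^2\partial_x^2)\overline{uv}.$$

We impose reflection symmetry in $z$, which makes $\overline{V_3}=0$. We also impose invariance under a half turn about the $z$ axis combined with $z\to z+\pi/b$, which makes the coefficients of $\Omega$ real. Every step below preserves these symmetries.

Fields are expanded in the modes $e^{i(nx+\xi y+\beta z)}$, labelled by $k=(n,m,l)\in\mathbb Z^3$, with

$$\xi=m-nt,\qquad\beta=lb,\qquad K=\alpha^2n^2+\xi^2+\beta^2,\qquad\kappa=\sqrt{1+K}.$$

Period one in time means $X_{n,m+n,l}(t+1)=X_{n,m,l}(t)$. Modes with $n=0$ are called *mean* modes and the others *waves*. A wave is *leading* while $n\xi>0$ and *trailing* afterwards.

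## 4. Regeneration cycle of streaks and bursts

### 4.1 Bursts

The plane velocity has coefficients

$$U_{1,k}=\frac{i\alpha\xi}{K}\Omega_k,\qquad U_{2,k}=-\frac{i\alpha n}{K}\Omega_k=-\frac{i\pi}{n}P(t-m/n)\,\Omega_k,\qquad P(s)=\frac{\alpha}{\pi(\alpha^2+s^2)}.\tag{4}$$

Each plane wave thus delivers a short burst of normal velocity when $\xi$ passes through zero.

For $1\le N\le N_0$, call $|t-j/N|\le\alpha^{1/4}$ the *window* of the mode $(N,j,0)$, and let $t_{N,j}$ be its left endpoint. Take real numbers $H_{N,j}$, indexed by $j$ modulo $N$, and write $H_1=H_{1,0}$. Let $A[H]$ be the real field whose $(N,j,0)$ coefficient is $-i\mu^3H_{N,j}P(t-j/N)$ in the window and zero outside. Define

$$H(\Omega)_{N,j}=\frac{\pi\,\Omega_{N,j,0}(t_{N,j})}{N\mu^3},\qquad\tilde{\mathbf U}=\mathbf U-A[H(\Omega)]\mathbf e_2.$$

We treat $H$ as a parameter and replace $\mathbf U$ in (3) by $A\mathbf e_2+\tilde{\mathbf U}$, with $A=A[H]$. The original problem is recovered when $H=H(\Omega)$. The action of the bursts is

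$$\mathcal B\mathbf u=-A\mathbf u_y-(\mathbf u\cdot\nabla A)\mathbf e_2,\qquad\mathcal B\Omega=-\partial_y(A\Omega).$$

Thus $\mathbf f=\mathcal B\mathbf u+\mathbf g$ and $D\Omega=\mathcal B\Omega+\mathcal Q+g_0$. Here $g_0=-\nabla\cdot(\tilde{\mathbf U}\Omega)$, and $\mathbf g$ collects the terms containing $\tilde{\mathbf U}$ or $\sqrt\alpha$.

We now find the leading-order equations for a steady streak $u=\phi(y,z)$ and the amplitudes $H$. Section 5 bounds everything omitted.

### 4.2 From the bursts to the streak

By (3), $q=\Delta v$ satisfies $Dq=f_q:=\Delta f_2-\partial_y\nabla\cdot\mathbf f$. As $\alpha\to0$, a burst gives

$$f_q=-Aq_y+A_x(u_{yy}-u_{zz}).$$

Fix $\beta>0$ and put $c=-i\mu^3H_1$. Acting on the streak coefficient $\phi_m$, a burst creates a wave with $n=1$, $\xi=m$, and

$$u=-imc\,\phi_m,\qquad q=ic\,(\beta^2-m^2)\phi_m.$$

Between bursts, to leading order, $q$ is constant and $\dot u=q/K$. When $\xi$ has reached $j\le m$, the wave has gained $q\,\Theta_{jm}$ in $u$, where $\Theta_{jm}=\big|\int_j^m(\xi^2+\beta^2)^{-1}d\xi\big|$.

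The burst at that time gives the mean mode $j$ the impulse

$$\int f_q\,dt=-ij\,c^*q-ic^*(\beta^2-j^2)u=\mu^6H_1^2M_{jm}\phi_m,$$

where $c^*$ is the complex conjugate of $c$ and

$$M_{jm}=(\beta^2-j^2)(\beta^2-m^2)\Theta_{jm}-|j-m|(\beta^2+jm).\tag{5}$$

Waves with $n=-1$ give the same formula for $j\ge m$. Since $M_{mm}=0$, two interactions within one burst contribute nothing. The time-averaged mean equations are $\mu^3Kq=\int_0^1f_q\,dt$ and $\mu^3K\phi=q/K$. Hence, for each $l$,

$$\phi=H_1^2K^{-3}M\phi.\tag{6}$$

### 4.3 From the streak to the bursts

Let $E=\frac12\overline{u^2}$ and $\mathcal E=\overline{\alpha^2u_x^2+u_y^2+u_z^2}$. The first component of (3) gives

$$DE+AE_y=-\overline{uv}-\mu^3\mathcal E+\overline{u(g_1-\alpha^2\varpi_x)}.$$

Apply $\partial_y^2$, use $\partial_y^2D=D\partial_y^2+2\partial_x\partial_y$, and add the equation for $\Omega$. The main part of $\mathcal Q$ cancels, and $R=\Omega+E_{yy}$ satisfies exactly

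$$DR=\mathcal BR-\mu^3\mathcal E_{yy}+\mathcal R,\tag{7}$$

$$\mathcal R=g_0+\partial_y^2\overline{u(g_1-\alpha^2\varpi_x)}-\partial_y(A_yE_y)-\alpha^2\partial_x(\partial_x\overline{uv}+\partial_y\overline{v^2}).$$

To leading order, the mean part of $R$ is therefore $e=\sum_{m\ne0}e_me^{imy}$, the nonconstant part of $\overline{|\nabla\phi|^2}$.

A burst $H_{N,j-m}$ acting on $e_m$, with $m\ge1$, creates a leading wave of amplitude $-m\mu^3e_mH_{N,j-m}$. This wave bursts a time $m/N$ later. Thus

$$H_{N,j}=-\frac\pi N\sum_{m\ge1}m\,e_m\,H_{N,j-m}.\tag{8}$$

### 4.4 Solution of the cycle equations

We measure streaks in the norm $\sum\kappa^{5/2}|\phi_k|$.

**Lemma 1.** *For small $b$, equation (6) and the case $N=1$ of (8) have a solution $H_1=H_*>0$, $\phi_*=\Gamma^{-1/2}\varphi(y)\cos bz$, with $\Gamma>0$ and*

$$\varphi_0=1,\qquad\varphi_m=-\frac{\sqrt3}{\pi}\frac{b^3}{m^4}\,(1+O(b))\quad(m\neq0).\tag{9}$$

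*Their linearization at this solution is invertible, and $\pi\sum_{m\ge1}m|e_m|\le5/4$.*

*Proof.* Let $K_m=m^2+\beta^2$. Both $|\beta^2+jm|$ and $\beta|j-m|$ are at most $\sqrt{K_jK_m}$, and $\Theta_{jm}\le\pi/\beta$. Hence

$$|M_{jm}|\le(1+\pi)K_jK_m/\beta.\tag{10}$$

Consider the symmetric matrix $T(\beta)=K^{-3/2}MK^{-3/2}$. By (10), its entries with $jm\ne0$ are $O(1/\beta|jm|)$. Also $T_{00}=0$, and

$$\beta^2T_{m0}=\frac{\tau(\beta/|m|)}{|m|},\qquad\tau(s)=\frac{(s^2-1)\arctan(1/s)-s}{(1+s^2)^{3/2}}.$$

The function $\tau$ is Lipschitz, with $\tau(0)=-\pi/2$. So, for all $\beta>0$, we have $\beta^2T=T^0+O(\beta)$ in Hilbert–Schmidt norm. The only nonzero entries of $T^0$ are $T^0_{m0}=T^0_{0m}=-\pi/(2|m|)$. Its nonzero eigenvalues are $\pm\pi^2/\sqrt{12}$, and both are simple.

For small $b$, the top eigenvalue $\lambda=b^{-2}(\pi^2/\sqrt{12}+O(b))$ of $T(b)$ is therefore simple. It exceeds $\|T(lb)\|$ for every $l\ge2$. Its eigenvector is even. Normalized by $\psi_0=1$, it is bounded in $\ell^2$, and the eigenvalue equation gives $b^2\lambda\psi_m=-\pi/(2|m|)+O(b/|m|)$. Taking $H_*=\lambda^{-1/2}$ and $\varphi=b^3K^{-3/2}\psi$ gives (6) and (9).

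For $\phi=\varphi\cos bz$ we have $\overline{|\nabla\phi|^2}=\frac12(\varphi_y^2+b^2\varphi^2)$. Therefore $\sum_{m\ge1}m|e_m-b^2\varphi_m|=O(b^6)$, and

$$\Gamma:=-\pi\sum_{m\ge1}me_m=\sqrt3\,b^5(1+O(b))\sum_{m\ge1}m^{-3}>0,\qquad\pi\sum_{m\ge1}m|e_m|=\Gamma(1+O(b)).$$

Dividing $\phi$ by $\sqrt\Gamma$ solves (8) and gives the stated bound.

By (10), $K^{-3}M$ maps $\ell^1(\kappa^2)$ boundedly into $\ell^1(\kappa^{5/2})$, so it is compact on the latter. It remains to show that the linearization is injective. Let $(\dot\phi,\dot H_1)$ be in its kernel. Pairing the linearized (6) with $K^3\phi_*$ gives $\dot H_1=0$. The spectral statements above make $\dot\phi$ a multiple of $\phi_*$. Since $e$ is quadratic in $\phi$, the linearized (8) makes that multiple zero. ∎

## 5. The exact cycle

Fix $b$. We choose $\rho$, $1/J$, $\mu$, $1/N_0$ and $\alpha$ small, in this order. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small by such a choice. Constants $C$ depend only on $b$. A constant such as $C_\mu$ may depend on the indicated parameter and on earlier ones.

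### 5.1 Norms

Put $\hat n=1+|n|$, $h=\mu^3/\rho$ and

$$\Lambda=\hat n+\mu|\xi|+\mu|\beta|,\qquad\chi=\min(\kappa,1/\mu),\qquad\omega=\min\big(1+(\xi\,\mathrm{sgn}\,n)_+,\,1/\mu\big).$$

Note that $\kappa\le\chi\Lambda$. Define the periodic functions

$$a(t)=\frac6{\pi^2}\sum_{N\ge1}N^{-3}\sum_{j\in\mathbb Z}P(t-j/N),\qquad\sigma(t)=\frac\mu{20}\Big(2+\int_0^t(1-a)\Big).$$

Then $\int_0^1a=1$ and $\mu/20\le\sigma\le3\mu/20$. The weight and the damping rate are

$$W=\Lambda^3\rho^{-|n|}\exp(|\mu\xi+2n|+\sigma\Lambda),\qquad d=\mu(1+a)\Lambda+\mu^3K.$$

The radius $\sigma$ drops during each burst, which pays for the derivative in $\mathcal B$.

In a product we mark the two factors by primes, so that $k=k'+k''$. Subadditivity gives

$$W\le8\,W'W''/\min(\Lambda',\Lambda'')^3.\tag{11}$$

If $n'n''<0$, the right side gains the factor $\rho^{2\min(|n'|,|n''|)}$.

The size of a vector or scalar mode is

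$$|\mathbf u|_k=\hat n|u_k|+\kappa|v_k|+|l||w_k|,\qquad|\Omega|_k=\hat n^{1/2}|\Omega_k|/\chi.$$

For a time-periodic field with continuous coefficients, mean part $X^0$ and wave part $X^w$, set

$$[X]=\sup_t\sum_kW|X|_k+\frac1\mu\sum_k\int_0^1d\,W|X|_k\,dt,$$

$$\|X\|=[\chi^{5/2}X^0]+\frac\mu h[\omega X^w]+\frac1h\sum\nolimits^*\sup_{t\in\mathbb R}\omega W|X|_k.$$

The starred sum runs over waves with $m$ taken modulo $n$, so that $\sum_k\int_0^1=\sum^*\int_{\mathbb R}$ for waves.

The amplitudes have norm $|H|=\rho\sum N^{3/2}W_{N,j}|H_{N,j}|$, where $W_{N,j}$ is the weight of $(N,j,0)$ at $t_{N,j}$. Thus $|H(\Omega)|\le C\|\Omega\|$.

### 5.2 Linear response

Call a mean vector mode *low* if $|m|+|l|\le J$. On each low mode we add to (3) a steady solenoidal force in the $(y,z)$ plane, chosen so that the time average of $u_k$ is a prescribed number $\phi_k$. These forces are removed in section 5.5. From now on $\phi$ is supported on the low modes, and $\phi$ and $H$ have norms at most $C$.

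For given $\mathbf f$, the periodic solution is $\mathbf u=\Phi+\mathcal G\mathbf f$. Here $\Phi$ is the steady solenoidal field with $u=\phi$ and $v=\mu^3\Delta\phi$, and $\mathcal G$ is linear. On scalars of zero average, $\mathcal G=D^{-1}$.

**Lemma 2.** *We have $\|\mathcal Gf\|\le C\sum_k\int_0^1G_kW|f|_k\,dt$, where*

| mode | $G_k$ |
|---|---|
| wave | $\omega/h$ |
| mean scalar | $\mu^{-3}\chi^{1/2}$ |
| mean vector, not low | $\mu^{-6}\chi^{-5/2}$ |
| low | $C_J$ |

*Proof.* The pressure subtracts $(\alpha^2n,\xi,\beta)(nf_1+\xi f_2+\beta f_3)/K$ from the force. This term has size at most $C|\mathbf f|_k$, so we may take $\mathbf f$ solenoidal.

*Waves.* Remove the viscous factor $\exp(-\mu^3\int K)$. For a free vector wave, $Kv$ is then constant. The quantity

$$\zeta=\frac{\beta^2nu-\alpha^2n^2\beta w}{\beta^2+\alpha^2n^2}$$

is unaffected by pressure and satisfies $|\dot\zeta|\le|nv|$. Incompressibility gives $|\mathbf u|_k\asymp|\zeta|+\kappa|v|$.

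Mark an earlier time by the subscript $0$. On either side of $\xi=0$ we have $\int|d\xi|/K\le C/\min(\kappa,\kappa_0)$. Hence $|\mathbf u|_k$ grows by at most $C\kappa_0/\kappa$ while the wave is leading, and by at most $C$ while it is trailing. The same bounds hold for $|\Omega|_k$. On the leading side, $\kappa_0/\kappa\le C(1+|\xi_0|)/(1+|\xi|)$. In all cases, therefore, $\omega\Lambda^3|X|_k$ grows at most polynomially in $\mu|\xi-\xi_0|$.

The derivative of $|\mu\xi+2n|$ is $-\mu|n|$ until the wave is trailing with $\mu|\xi|\ge2|n|$. From then on it is $\mu|n|$, and $\mu^3K\ge4\mu|n|$. Using $\Lambda\le3|n|+\mu^2K/2$, we get

$$\mu^3K-\frac{\rm d}{{\rm d}t}\big(|\mu\xi+2n|+\sigma\Lambda\big)\ge\mu|n|+\frac{\mu^3K}2-\frac{\mu(1-a)\Lambda}{20}-\frac{3\mu^2|n|}{20}\ge\frac d{20}.$$

Since $d\ge\mu|n|$, half of this damping absorbs the polynomial growth. Duhamel's formula gives

$$\omega W|\mathcal Gf|_k(t)\le C\int_{-\infty}^t\exp\Big(-\frac1{40}\int_{t_0}^td\Big)\,\omega W|f|_k(t_0)\,dt_0.$$

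This bounds each term of the wave norm.

*Mean modes.* The periodic inverse of $\partial_t+\mu^3K$ maps $\sum\int W|f|_k$ to $[\,\cdot\,]$ with the factor $C\mu^{-3}\chi^{-2}$. For $\mu\kappa\le1$ this follows from $W\asymp1$ and $\int_0^1d\le C\mu$. For $\mu\kappa>1$ it follows from $\mu^3K-\dot\sigma\Lambda\ge d/20$.

For a vector we apply this first to $v$ and then to $u$, whose equation contains $v$. The resulting factor is $C(\mu^{-3}\chi^{-2}+\mu^{-6}\chi^{-4}/\kappa)\le C\mu^{-6}\chi^{-5}$.

On low modes, the time averages of $u$ and $v$ in $\mathcal G\mathbf f$ are $0$ and $\int f_1$. The oscillating parts are bounded by $C\int|\mathbf f|_k$. ∎

### 5.3 Action of the bursts

**Lemma 3.** *The part $\mathcal N$ of $\mathcal{GB}$ that takes mean modes to waves has norm at most $C$. The rest has norm $o(1)$. Since $\mathcal N^2=0$,*

$$(I-\mathcal{GB})^{-1}=I+\mathcal N+o(1).\tag{12}$$

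*For vector fields, moreover,*

$$\sum_{n=0}\int_0^1\mu^{-6}\chi^{-5/2}W|\mathcal B\mathbf u|_k\,dt\le C\|\mathbf u\|,\tag{13}$$

*and bursts with $N\ge2$ contribute at most $C\rho^2\|\mathbf u\|$ to this sum.*

*Proof.* Let $k'$ label the burst. In its window $|\xi'|\le1$ and $\alpha|n'|\le1$, so $\kappa\asymp\kappa''$. The pair $k',k''$ contributes at most $C|n'||A_{k'}|\kappa''|X|_{k''}$ to $|\mathcal BX|_k$.

Inside a window $W\le CW_{N,j}$. Hence

$$\sum_k\int_0^1W|n||A_k|\,dt\le Ch,\qquad\sum_kW\Lambda^{-3}|n||A_k(t)|\le Ch\,a(t).\tag{14}$$

Use (11) and $\kappa''\le\chi''\Lambda''$. Apply the first bound in (14) when $\Lambda''\le\Lambda'$, and the second otherwise. This gives

$$\sum_k\int_0^1W|\mathcal BX|_k\,dt\le Ch[\chi X].$$

The estimate is termwise, so we can insert $G_k$. We list the contributions for $\|X\|=1$, using $[\omega X^w]\le h/\mu$.

- *Mean to wave.* Here $\omega\le C\chi''$, which gives $C$.
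- *Wave to wave.* If $n$ and $n''$ have the same sign, then $\omega\le C\omega''$. Otherwise $\omega\le1/\mu$, and (11) gains $\rho^2$. The total is $Ch\mu^{-2}(1+\rho^2/\mu)=C(\mu/\rho+\rho)$.
- *Wave to mean scalar, or to mean vector with $\mu\kappa>1$.* Here $G_k\le\mu^{-7/2}$, which gives $C\mu^{-7/2}\rho^2h^2\mu^{-2}=C\mu^{1/2}$.
- *Wave to mean vector with $\mu\kappa\le1$.* Use the first bound in (14) and the starred part of the norm. At a fixed time, each starred label occurs at values of $\xi$ spaced by $|n''|$. The contribution is at most $C\mu^{-6}\rho^2h^2=C$ times a sum of $\kappa^{-3/2}$ over such a progression. This sum is $O(1)$, and it is $O(J^{-1/2})$ without the low modes.
- *Wave to low.* With $G_k=C_J$, the contribution is at most $C_Jh^2$.

The third and fourth cases also prove (13). There a burst of harmonic $N$ gains $\rho^{2N}$ in place of $\rho^2$, which proves the last claim. ∎

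Both lemmas remain valid with $W^\flat=W/(1+\mu\kappa)^3$ in place of $W$. The extra factor changes polynomially in $\mu|\xi-\xi_0|$ along a wave, and by a bounded ratio under $\mathcal B$.

### 5.4 The remaining terms

**Lemma 4.** *For each $(\phi,H)$ the modified problem has a solution, continuous in $(\phi,H)$, with*

$$\|\mathbf u-\Phi-\mathcal N\Phi\|=o(1),\qquad\|\Omega\|\le C_\mu,\qquad\sum_k\int_0^1W(|\mathbf g|_k+|g_0|_k)\,dt\le C_\mu\delta,$$

*where $\delta=N_0^{-1/2}+C_{N_0}\alpha^{1/8}$. In its window, each $\Omega_{N,j,0}$ varies by at most $C_\mu\alpha^{1/8}$.*

*Proof.* Constants may now depend on $\mu$, so $\chi$, $\omega$ and $G_k$ can be ignored. Let $\|\Omega\|_*$ be $\|\Omega\|$ plus $\alpha^{-1/8}$ times the largest variation of a coefficient in its window.

*Terms with $\tilde{\mathbf U}$.* Put $Z_k=\Lambda(\hat n|\tilde U_{1,k}|+\kappa|\tilde U_{2,k}|)$. From (4):

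- for $|n|>N_0$, we have $Z_k\le C(\Lambda+P)|\Omega_k|\le C_\mu N_0^{-1/2}(\Lambda+P)|\Omega|_k$;
- for $|n|\le N_0$ outside the windows, including $n=0$, we have $\alpha/K\le\sqrt\alpha$ and $Z_k\le C_{N_0}\sqrt\alpha\,\Lambda|\Omega|_k$;
- inside a window, $Z_k\le C_{N_0}\alpha^{1/8}P\,\|\Omega\|_*$.

Here $P=P(t-m/n)$. Summing, and using the starred norm for the terms with $P$,

$$\sum_k\int_0^1WZ_k\,dt\le C_\mu\delta\|\Omega\|_*,\qquad\sum_kW\Lambda^{-3}Z_k(t)\le C_\mu\delta\,(1+a(t))\|\Omega\|_*.$$

Each term of $\mathbf g$ or $g_0$ containing $\tilde{\mathbf U}$ has size at most $C_\mu Z_{k'}\Lambda''|X|_{k''}$, with $X=\mathbf u$ or $\Omega$. The splitting used after (14) bounds its weighted integral by $C_\mu\delta\|\Omega\|_*\|X\|$.

*Terms quadratic in $\mathbf u$.* The remaining term of $\mathbf g$ has size at most $C_\mu\sqrt\alpha\,\Lambda'\Lambda''|\mathbf u|_{k'}|\mathbf u|_{k''}$. By (11), its weighted integral is at most $C_\mu\sqrt\alpha\|\mathbf u\|^2$.

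For $\mathcal Q$, order the factors so that $\Lambda''\le\Lambda'$. Then $\hat n/\hat n'$ and $\kappa/\kappa'$ are at most $C_\mu\Lambda''$, and the pair contributes at most

$$C_\mu(\Lambda'')^{5/2}(\hat n'+\kappa'^2)\,|\mathbf u|_{k'}|\mathbf u|_{k''}.$$

Since $\hat n'+\kappa'^2\le C_\mu d'$, we obtain $\|\mathcal{GQ}\|\le C_\mu\|\mathbf u\|^2$.

*Contraction.* Compute $\mathbf g$ and $g_0$ from $(\mathbf u,\Omega)$, and define

$$\mathbf u^+=(I-\mathcal{GB})^{-1}(\Phi+\mathcal G\mathbf g),\qquad\Omega^+=(I-\mathcal{GB})^{-1}\mathcal G\big(\mathcal Q(\mathbf u^+)+g_0\big).$$

Consider the equation for $\Omega^+_{N,j,0}$ in its window. The terms with $A$ or $\tilde U_2$ are a factor $|\xi|\le N_0\alpha^{1/4}$ times a function of bounded integral. The other terms are bounded, because $|\tilde U_{1,k}|\le|\Omega_k|$. So the variation of $\Omega^+$ there is at most $C_{N_0}\alpha^{1/4}$.

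All these estimates are multilinear and apply also to differences. The map therefore preserves a ball of radius $C_\mu$ in $\|\mathbf u\|+\|\Omega\|_*$, with Lipschitz constant $C_\mu\delta<1$. Its fixed point has the stated properties by (12). ∎

### 5.5 Closing the cycle

We must make the auxiliary forces vanish and impose $H=H(\Omega)$.

*The streak equation.* Averaging in time shows that the force on a low mode vanishes exactly when

$$\phi_k=\int_0^1\big(\mu^{-6}K^{-3}f_q+\mu^{-3}K^{-1}f_1\big)_k\,dt.$$

The streak norm of the right side is controlled by the left side of (13), with $\mathbf f$ in place of $\mathcal B\mathbf u$. By Lemmas 3 and 4, we may therefore replace $\mathbf f$ by $\mathcal{BN}\Phi$ and keep only $N=1$, with error $o(1)$.

What remains is the calculation of section 4.2 on finitely many modes. The window integrals of $P$ tend to one, and the viscous factors are $1+O(\mu^3J^3)$. The cross-flow of $\Phi$ and the term $f_1$ contribute at most $C_J\mu^3$. The condition is thus (6), projected on the low modes, with error $o(1)$.

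*The burst equation.* We apply Lemmas 2 and 3 to (7) with the weight $W^\flat$. This norm still controls $|H(R)|$, since $\kappa\le2$ in the windows. Also $H(R)-H(\Omega)=o(1)$, since $R_k-\Omega_k=-\xi^2E_k$.

The weight $W^\flat$ absorbs three powers of $\kappa$ at the cost $C_\mu$. The terms of $\mathcal R$ with $g_0$ and $g_1$ are then small by Lemma 4. The term with $A_y$ carries a factor $N_0\alpha^{1/4}$. The terms with $\alpha^2$ are at most $C_\mu\sqrt\alpha$, by

$$\alpha^2|n|^{3/2}\le\sqrt\alpha\,\kappa^{3/2},\qquad K|\varpi_k|\le2|n||v_k|+|\mathbf f|_k.$$

Hence $\mathcal{GR}=o(1)$.

For the source $\mu^3\mathcal E_{yy}$, use (11) together with

$$\kappa\le\chi(1+\mu\kappa),\qquad(1+\mu\kappa')(1+\mu\kappa'')\le C(1+\mu\kappa)\min(\Lambda',\Lambda'')^2.$$

A pair of modes then contributes to its weighted size at most

$$C\mu^3\chi\chi'\chi''\,W'W''|\mathbf u|_{k'}|\mathbf u|_{k''}.\tag{15}$$

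Lemma 2 gives the following bounds for the four bilinear responses.

| inputs and output | inequality used | bound |
|---|---|---|
| mean, mean → mean | $\chi\le C\chi'\chi''$ | $C$ |
| mean, wave → wave | $\omega\le C\chi'\omega''$ | $C$ |
| wave, wave → mean | $\chi,\chi',\chi''\le1/\mu$ | $C\mu^{1/2}/\rho^2$ |
| wave, wave → wave | $\omega\le C\omega'\omega''$ if $n'n''>0$; gain $\rho^2$ otherwise | $C(\mu/\rho+\rho)$ |

With Lemma 4 and (12), this yields

$$R=e+\mathcal Ne+R_1+o(1),$$

where $R_1$ is the response to the pair $\Phi$, $\mathcal N\Phi$.

The values $H(R_1)$ depend only on the leading part of that source. The field $\mathcal N\Phi$ has $|n|\le N_0$, $|l|\le J$ and $\xi\,\mathrm{sgn}\,n\le J+1$. In the leading part, therefore, $\chi,\chi',\chi''\le CJ$. Then (15) gives $|H(R_1)|\le C_J\mu^2$.

Finally, $H(\mathcal Ne)$ is the sum in (8), with $m\le2J$ and each term multiplied by $1+o(1)$ uniformly in $N$. Since $\dot\sigma\le\mu/20$, we have $W_{N,j}\le e^{C\mu J}W_{N,j-m}$. So each shift in (8) has norm at most $1+o(1)$. The condition $H=H(\Omega)$ is thus (8) with error $o(1)$.

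*Solution.* Let $\mathbf z=(\phi,H)$, a finite-dimensional vector, and write the projected (6) and (8) as $\mathcal F(\mathbf z)=0$. The exact conditions are $\mathcal F(\mathbf z)=\mathcal D(\mathbf z)$, with $\mathcal D$ continuous and uniformly $o(1)$.

Let $\mathbf z_*$ consist of the low part of $\phi_*$, $H_1=H_*$, and $H_{N,j}=0$ for $N\ge2$. Then $\mathcal F(\mathbf z_*)=o(1)$, and $L=\mathcal F'(\mathbf z_*)$ is block diagonal. The $(\phi,H_1)$ block has a uniformly bounded inverse, by Lemma 1 and the compactness of $K^{-3}M$. Each block with $N\ge2$ differs from the identity by at most $5/8+o(1)$. The second derivatives of $\mathcal F$ are bounded by $C$.

The map $\mathbf z\mapsto\mathbf z-L^{-1}(\mathcal F-\mathcal D)$ therefore preserves a ball of radius $o(1)$ about $\mathbf z_*$. Brouwer's theorem gives a fixed point, and hence an exact solution of (3). It is smooth because its coefficients decay exponentially.

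## 6. Intermittency and scaling

All parameters except $\alpha$ are now fixed, and constants may depend on them. The coefficients of $\mathbf u$ and $\Omega$ are bounded by $Ce^{-c(|n|+|\xi|+|l|)}$, uniformly in $\alpha$.

### 6.1 Dimensionless parameters

The energy of $\sqrt\alpha\,(u,\alpha v,\alpha w)$ is of order $\alpha$. By (4), a plane mode has energy $\alpha^2|\Omega_k|^2/K$, and the time averages of these energies sum to $O(\alpha)$. Thus $\langle|\mathbf V|^2\rangle\asymp\alpha$.

Equation (4) also shows that the physical gradients of the plane flow are $O(\alpha)$ at all times. Hence, pointwise,

$$\epsilon=\alpha^2\mu^3\big(u_y^2+u_z^2+O(\sqrt\alpha)\big).\tag{16}$$

It follows that $\langle\epsilon\rangle\asymp\alpha^2$ and $S^*\asymp1/\alpha\asymp Re^{1/3}$. In cell units, the shear scale, the Kolmogorov scale and the large-eddy scale of [4] are

$$L_s=\sqrt{\langle\epsilon\rangle/S^3}\asymp\alpha,\qquad\eta\asymp\alpha^{1/4},\qquad l_d=\langle|\mathbf V|^2\rangle^{3/2}/\langle\epsilon\rangle\asymp\alpha^{-1/2}.$$

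Since $L_x=2\pi/\alpha$, the theorem covers the whole range $L_s\ll r\ll l_d$ for which the quadratic law was proposed.

### 6.2 Intermittency

Let $Y(t)=\sum_kn^2|V_{1,k}(t)|$. The function $\alpha s/(\alpha^2+s^2)$ has $L^p(\mathbb R)$ norm $C\alpha^{1/p}$ for $p\ge2$. Equation (4) and Minkowski's inequality give $\|Y\|_{L^p(0,1)}\le C\alpha^{1/p}$ for such $p$. With Jensen's inequality for $p<2$,

$$\int_0^1Y^p\,dt\le C\alpha^{\min(p/2,1)}.\tag{17}$$

Two sets of times give matching lower bounds.

During a burst, for $\alpha\le t\le2\alpha$, Lemma 4 gives $\Omega_{1,0,0}=\mu^3H_1/\pi+O(\alpha^{1/8})$. Hence $|V_{1,k}|\asymp Y\asymp1$ for $k=(1,0,0)$.

Between bursts, for $1/4\le t\le3/4$, Lemma 4 and section 4.2 give

$$u_{1,0,1}=\frac{\mu^3H_*}{2\sqrt\Gamma}\Big(\sum_{m\ge0}\varphi_m\Big\{(b^2-m^2)\int_{-t}^m\frac{d\xi}{\xi^2+b^2}-m\Big\}+o(1)\Big).$$

By (9), the sum is $\pi b/2+O(b^2)$, which is nonzero. By (17) with $p=2$, we have $Y\le C\sqrt\alpha$ on at least half of this interval. There $|V_{1,k}|\asymp Y\asymp\sqrt\alpha$ for $k=(1,0,1)$.

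Let $\Psi$ be either $(\delta V/\alpha r)^2$ or $\tilde\epsilon_r/(15\nu\alpha^2)$, with $r$ the physical separation in cell units. In both cases $0\le\Psi\le Y^2$. On the two sets of times, Parseval's identity shows that the spatial mean of $\Psi$ is at least $cY^2$. For the increment this uses $|e^{i\alpha r}-1|\ge2\alpha r/\pi$, valid for $r\le L_x/2$.

The spatial mean of $\Psi^{p/2}$ is then at least $cY^p$ on these sets. They contribute $c\alpha$ and $c\alpha^{p/2}$ to the full average. Together with (17),

$$\langle\Psi^{p/2}\rangle\asymp\alpha^{\min(p/2,1)}.$$

This proves (a) and (b).

### 6.3 Similarity laws and flatness

Let $\tilde Q_{p,\gamma}$ be the left side of (1) divided by the right side, computed with $\tilde\epsilon$. From (a) and (b),

$$\tilde Q_{p,2}\asymp1\quad\text{for all }p>0,\qquad\tilde Q_{2,\gamma}\asymp(S^*)^{-|1-2/\gamma|}.$$

So $\gamma=2$ is the only exponent for which (1) holds at all orders with constants uniform in $Re$ and $r$.

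The flatness and its two estimates in [4], evaluated with the surrogate, are

$$F=\frac{\langle\delta V^4\rangle}{\langle\delta V^2\rangle^2}\asymp S^*,\qquad\frac{\langle\tilde\epsilon_r^{\,2}\rangle}{\langle\tilde\epsilon_r\rangle^2}\asymp S^*,\qquad\frac{\langle\tilde\epsilon_r^{\,4/3}\rangle}{\langle\tilde\epsilon_r^{\,2/3}\rangle^2}\asymp(S^*)^{1/3}.$$

The quadratic law gives the correct order. The RKSH underestimates it by a factor of order $(S^*)^{2/3}$.

## 7. Statistics of the dissipation field

The waves contribute at most $Ch/\mu^2=o(1)$ to $u_y$ and $u_z$, with $C$ as in section 5. The mean part of $\nabla u$ differs from $\nabla\phi_*$ by $o(1)$. By (9),

$$|\nabla\phi_*|^2=\Gamma^{-1}b^2\big(\sin^2bz+O(b^3)\big).$$

Choose $b$ small in terms of $\theta$, and then the other parameters. Equation (16) gives (c), which completes the proof of the theorem. ∎

In particular, $\epsilon_r\le3\langle\epsilon\rangle$, so every normalized positive moment of $\epsilon_r$ is of order one. For the true dissipation, the ratio of the two sides of (1) is therefore

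$$Q_{p,\gamma}\asymp(S^*)^{p/\max(\gamma,2)-1}\longrightarrow\infty\qquad\text{for }p>\max(\gamma,2).$$

No exponent $\gamma$ gives a law with uniform constants. More generally, the flatness of the increments has no upper bound in terms of $\sup\epsilon/\langle\epsilon\rangle$.

A prefactor depending on the flow does not restore exact proportionality in the quadratic law either. Since $Y$ controls two streamwise derivatives, $F(r)=F(0)(1+O(r/L_x))$. For averages over cubes, however, (c) gives

$$\frac{\langle\epsilon_r^2\rangle}{\langle\epsilon\rangle^2}=1+\frac12\Big(\frac{\sin k_zr}{k_zr}\Big)^2+O(\theta).$$

This falls from about $3/2$ to about $1$ inside the range $\eta\ll r\ll l_d$.

## 8. Concluding remarks

Homogeneous shear flow has non-laminar statistically stationary states in every box at all large Reynolds numbers. In those built here, a streak dominated by the cell mode $(0,0,\pm1)$ is maintained by periodic bursts, and the variation of its dissipation along $y$ regenerates them.

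The bursts amplify velocity at nearly constant vorticity. They therefore control the high moments of the increments and of the surrogate, while leaving almost no trace in the true dissipation. The success of the quadratic law with the surrogate is kinematic in these flows, since they are smooth on the streamwise scale of the box. Agreement obtained with a surrogate cannot by itself establish the law for the true dissipation.

The result has limits. The solutions are periodic, and we make no claim that they are stable. Their fluctuating dissipation is small compared with $\nu S^2$, so $L_s\ll\eta$ and there is no classical inertial range. The statements concern streamwise separations. They do not contradict the measurements of [4–6] on developed turbulence. They show that the Navier–Stokes equations, stationarity, homogeneity and large $S^*$ do not imply the quadratic law, so any derivation of it must use a further property of the turbulent state.
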